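\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\CP}{\C\mathbb P}
\newcommand{\CH}{\C\mathrm H}
\newcommand{\RH}{\R\mathrm H}
\newcommand{\T}{\mathcal T}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Complete Hopf hypersurfaces in $\CH^n$]{Complete Hopf Hypersurfaces of Small Hopf Principal Curvature in $\CH^n$}
\author{Claude}
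\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete Hopf hypersurfaces in $\CH^n$, $n\ge2$, whose Hopf principal curvature $\alpha$ is smaller in absolute value than that of a horosphere. Locally, such a hypersurface is described by two Legendrian submanifolds of the sphere at infinity. We prove that completeness forces these to be one and the same embedded sphere, and we find the exact condition that this sphere must satisfy. For $\alpha\ne0$ the resulting hypersurfaces are properly embedded and convex, and they form an infinite-dimensional family. For $\alpha=0$ there are none. Consequently every complete pseudo-Einstein hypersurface in $\CH^2$ covers a homogeneous one.
\end{abstract}
\maketitle

\section{Introduction}
We answer two global questions about real hypersurfaces in complex hyperbolic space $\CH^n$ of holomorphic sectional curvature $-4$:
\begin{itemize}
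\item which Hopf hypersurfaces with Hopf principal curvature $|\alpha|<2$ are complete?
\item which pseudo-Einstein hypersurfaces in $\CH^2$ are complete?
\end{itemize}

\subsection{History of the first problem}
Under a constant rank assumption, Hopf hypersurfaces in $\CP^n$, and those in $\CH^n$ with $|\alpha|>2$, are locally tubes over complex submanifolds (Cecil and Ryan \cite{CR}, Montiel \cite{Mo}). Compact ones were studied by Borisenko \cite{Bo}. The range $|\alpha|<2$ was first treated by Ivey and Ryan \cite{IR}. Their main theorem attaches two contact curves in $S^3$ to a Hopf hypersurface in $\CH^2$, and builds a hypersurface from any two embedded contact curves. Ivey \cite{Iv} extended this to all $n$, using two Legendrian submanifolds of $S^{2n-1}$. He made it explicit that the construction gives an immersion only where an independence condition holds, and he observed that the result is complete if the two submanifolds are closed and the condition holds everywhere. Cho, Kimura and Ortega \cite{CKO} later gave a twistor construction for all values of $\alpha$.

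To our knowledge, it has remained open which data are free of singularities and which hypersurfaces are complete. Theorem \ref{main} settles this in every dimension. We make no assumption of properness, embeddedness, analyticity or bounded curvature.

\subsection{History of the second problem}
Following Kon \cite{Kon}, a hypersurface is called \emph{pseudo-Einstein} if its Ricci tensor is a constant linear combination of the identity and the projection onto the structure vector. In $\CH^n$ with $n\ge3$ these hypersurfaces are locally homogeneous \cite{Mo}. In $\CH^2$, Kim and Ryan \cite{KR} found that the list also contains all Hopf hypersurfaces with $\alpha=0$, which were then constructed in \cite{IR}. We show that none of these additional examples is complete.

\subsection{Notation and Definitions}
Throughout, $n\ge2$ and $m=n-1$. We give $\C^{n+1}$ the Hermitian form
$$\langle \bz,\bz'\rangle=-z_0\bar z_0'+z_1\bar z_1'+\dots+z_n\bar z_n'.$$
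The negative lines form $\CH^n$, which is the unit ball $\B\subset\C^n$ in affine coordinates. The null lines form the sphere $S=\partial\B$. A point $z\in\CH^n$ is represented by a vector $\bz$ with $\langle\bz,\bz\rangle=-1$. Its tangent space is then $\bz^\perp$, with metric $\re\langle\ ,\ \rangle$ and complex structure $J=\ri$. A submanifold of $S$ is \emph{isotropic} if its null lifts $\bp$ satisfy $\langle d\bp,\bp\rangle=0$, and \emph{Legendrian} if in addition it has dimension $m$. The basic example is $S_\R=S\cap\R^n$, the boundary of the totally real subspace $\RH^n$.

Hypersurfaces are smooth, connected and immersed, and \emph{complete} refers to the induced metric. For a unit normal $\xi$, the structure vector is $W=-J\xi$ and the shape operator is $A=-\nabla\xi$. The hypersurface is \emph{Hopf} if $AW=\alpha W$. In that case $\alpha$ is constant \cite{KS}, and on $W^\perp$ we have
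\begin{equation}\label{hopfid}
\left(A-\tfrac\alpha2\right)J\left(A-\tfrac\alpha2\right)=\left(\tfrac{\alpha^2}4-1\right)J;
\end{equation}
see \cite[\S2]{NR}. If $\alpha\neq0$, its sign singles out a global unit normal. For holomorphic sectional curvature $-4/r^2$, as in \cite{IR}, divide all principal curvatures by $r$.

\subsection{Our approach}
We use the two Gauss maps $p,q$ of \cite{IR,Iv}. On a complete hypersurface, $p$ and $q$ can be moved independently for as long as they do not collide. This is a version of the completion of rectangles familiar from Hilbert's theorem on surfaces of constant negative curvature and from Blumenthal and Hebda \cite{BH}. We combine it with two opposing facts. A maximum principle shows that $p$ cannot pass close to a disc swept out by $q$ without entering it. A covering argument shows that $p$ must nevertheless approach $q$. Together they glue the two Legendrian submanifolds into one sphere. The case $\alpha=0$ needs a further argument, suggested by Hadamard's theorem on closed hypersurfaces with injective Gauss map.

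\section{Setup and Statement of Results}

\subsection{Gauss Maps}
Fix $\phi\in(-\pi/2,\pi/2)$ and put $\alpha=2\sin\phi$. Let $\T$ be the unit tangent bundle of $\CH^n$. To $(z,\xi)\in\T$ we assign the null vectors
$$\bp=\frac{e^{-\ri\phi}\bz-\ri\xi}{2\cos\phi},\qquad \bq=\frac{e^{\ri\phi}\bz+\ri\xi}{2\cos\phi},$$
which are defined up to a common unit factor. They satisfy
\begin{equation}\label{pq}
\langle\bp,\bq\rangle=-\frac{e^{-\ri\phi}}{2\cos\phi},\qquad \bz=\bp+\bq,\qquad \xi=\ri(e^{\ri\phi}\bp-e^{-\ri\phi}\bq).
\end{equation}
Conversely, any two null vectors satisfying the first equation determine a point of $\T$ by the other two. Let $p,q\in S$ be the corresponding points. Then $(p,q):\T\to S\times S\setminus\Delta$ is a principal $\R$-bundle, where $\Delta$ is the diagonal and $s\in\R$ acts by $(e^s\bp,e^{-s}\bq)$. The fiber over $(p,q)$ projects to a curve from $q$ to $p$, of constant curvature $\alpha$, in the complex line through these points. Replacing $(\xi,\phi)$ by $(-\xi,-\phi)$ interchanges $p$ and $q$.

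For Legendrian submanifolds $L^+,L^-$, let
$$X(L^+,L^-)=\{u\in\T: p(u)\in L^+,\ q(u)\in L^-\}.$$
This is a manifold of dimension $2n-1$.

\subsection{Angles}
Let $p\in L^+$ and $q\in L^-$ be distinct. Choose local null lifts with $\langle\bp,\bq\rangle$ real and negative at $(p,q)$. The orthogonal projections of $d\bp(T_pL^+)$ and $d\bq(T_qL^-)$ to $H=\{\bp,\bq\}^\perp\cong\C^m$ are Lagrangian subspaces $\Lambda^+$ and $\Lambda^-$. Hence $\Lambda^-$ has an orthonormal basis $f_1,\dots,f_m$ such that $\Lambda^+$ has a basis
$$e^{\ri\omega_1}f_1,\ \dots,\ e^{\ri\omega_m}f_m,\qquad \omega_j\in(-\pi/2,\pi/2].$$
We call the $\omega_j$ the \emph{angles} of $(L^+,L^-)$ at $(p,q)$. They do not depend on the lifts, and they are invariant under holomorphic isometries. Modulo $\pi$, they vary continuously as an unordered $m$-tuple, and they change sign when $(L^+,p)$ and $(L^-,q)$ are interchanged. Real lifts show that all angles of $(S_\R,S_\R)$ vanish.

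\begin{definition}
The pair $(L^+,L^-)$ is \emph{regular} at $(p,q)$ if none of its angles there equals $\phi$. For a compact embedded Legendrian submanifold $L$, let $\Theta(L)$ be the supremum of $|\omega_j|$ over all angles of $(L,L)$ at all pairs of distinct points. Let $M_\alpha(L)$ be the image of $z:X(L,L)\to\CH^n$.
\end{definition}

The next proposition is essentially the local theory of \cite{IR,Iv}, with the independence condition expressed through the angles. We include a short proof in \S\ref{streq}.

\begin{prop}\label{local}\
\begin{enumerate}
\item The map $z:X(L^+,L^-)\to\CH^n$ is an immersion exactly over the regular pairs. There it is a Hopf hypersurface with normal $\xi$ and Hopf principal curvature $\alpha$. Its other principal curvatures are
\begin{equation}\label{pc}
\frac{\cos\frac12(\phi+\omega_j)}{\sin\frac12(\phi-\omega_j)},\qquad
\frac{\sin\frac12(\phi+\omega_j)}{\cos\frac12(\phi-\omega_j)},\qquad 1\le j\le m.
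\end{equation}
\item If $M$ is a Hopf hypersurface with Hopf principal curvature $\alpha$, then $\Gamma=(z,\xi):M\to\T$ maps a neighborhood of each point diffeomorphically onto an open subset of $X(L^+,L^-)$, for some embedded Legendrian discs $L^\pm$.
\end{enumerate}
\end{prop}

\subsection{Main Result}
\begin{theorem}\label{main}
Let $n\ge2$, and let $\alpha=2\sin\phi$ with $0\le\phi<\pi/2$.
\begin{enumerate}
\item Let $M$ be a complete Hopf hypersurface in $\CH^n$ with Hopf principal curvature $\alpha$. Then $\alpha\ne0$, and there is a unique embedded Legendrian sphere $L\subset S^{2n-1}$ with $\Theta(L)<\phi$ such that the immersion of $M$ is a Riemannian covering of $M_\alpha(L)$.
\item Conversely, let $L$ be an embedded Legendrian sphere with $\Theta(L)<\phi$. Then $M_\alpha(L)$ is a complete, properly embedded Hopf hypersurface with Hopf principal curvature $\alpha$, diffeomorphic to $S^{n-1}\times\R^n$. Its principal curvatures are positive, it bounds a convex domain, and its ideal boundary is $L$.
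\end{enumerate}
\end{theorem}

For $n\ge3$ the covering is trivial, so $M$ itself is embedded. The theorem also determines when the completeness criterion of \cite{Iv} applies. For $\phi\ge0$, two closed connected Legendrian submanifolds give a hypersurface without singular points if and only if they are the same sphere $L$ and $\Theta(L)<\phi$. There are many such spheres.

\begin{prop}\label{examples}
Let $0<\phi<\pi/2$. A Legendrian sphere $L$ has $\Theta(L)=0$ if and only if it is congruent to $S_\R$, and then $M_\alpha(L)$ is a tube over $\RH^n$. Every Legendrian sphere sufficiently $C^\infty$-close to $S_\R$ has $\Theta(L)<\phi$. Hence, for each $\alpha\in(0,2)$, the complete Hopf hypersurfaces form an infinite-dimensional family modulo congruence.
\end{prop}

The restriction $|\alpha|<2$ is essential. Hopf hypersurfaces with $\alpha=2$ other than horospheres are constructed in \cite{IR,CKO}. The next result shows that the ideal boundary of a complete one need not be a sphere.

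\begin{prop}\label{border}
Every compact connected embedded isotropic submanifold of $S$, without boundary, is the ideal boundary of a complete, properly immersed Hopf hypersurface with $\alpha=2$.
\end{prop}

\subsection{Complete Pseudo-Einstein Hypersurfaces}
By \cite{KR}, in the form given in \cite[\S2.4]{IR}, a pseudo-Einstein hypersurface in $\CH^2$ is Hopf, and either $\alpha=0$ or it is an open part of one of the three hypersurfaces listed below. Theorem \ref{main} excludes $\alpha=0$ in the complete case.

\begin{cor}
A complete pseudo-Einstein hypersurface in $\CH^2$ covers a geodesic sphere, a horosphere, or a tube over a totally geodesic $\CH^1$.
\end{cor}

\section{Proofs}

\subsection{Structure Equations}\label{streq}
\begin{proof}[Proof of Proposition \ref{local}]
On $X(L^+,L^-)$ choose local lifts satisfying \eqref{pq}. We have $\langle d\bp,\bp\rangle=\langle d\bq,\bq\rangle=0$ and $d\langle\bp,\bq\rangle=0$. So there are $H$-valued $1$-forms $\vartheta^\pm$ and real $1$-forms $\eta,\theta$ with
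\begin{equation}\label{dpq}
d\bp=\vartheta^++(e^{\ri\phi}\eta+\ri\theta)\bp,\qquad
d\bq=\vartheta^-+(-e^{-\ri\phi}\eta+\ri\theta)\bq.
\end{equation}
The forms $\vartheta^\pm$ take values in Lagrangian subspaces $E^\pm$, and $(\vartheta^+,\vartheta^-,\eta)$ identifies each tangent space with $E^+\times E^-\times\R$. Up to a common unit factor, $E^+=e^{-\ri\phi}\Lambda^+$ and $E^-=\Lambda^-$. With $W=-\ri\xi$, equations \eqref{dpq} are equivalent to
\begin{equation}\label{dz}
\begin{aligned}
d\bz-\ri\theta\bz&=\vartheta^++\vartheta^-+\eta W,\\
d\xi-\ri\theta\xi&=\ri e^{\ri\phi}\vartheta^+-\ri e^{-\ri\phi}\vartheta^-+\eta(\ri\bz-\alpha W).
\end{aligned}
\end{equation}
Thus $\xi$ is normal, and $z$ is an immersion exactly where $E^+\cap E^-=0$, which is the regularity condition. There $AW=\alpha W$, and $A$ is multiplication by $-\ri e^{\ri\phi}$ on $E^+$ and by $\ri e^{-\ri\phi}$ on $E^-$. Applying $A$ to $(e^{\ri(\omega_j-\phi)}\mp1)f_j$ gives \eqref{pc}.

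Conversely, let $M$ be Hopf, and put $B=(A-\sin\phi)/\cos\phi$ on $W^\perp$. By \eqref{hopfid}, $(JB)^2=I$. Since $B$ is symmetric, $JB$ has trace zero. So the projections $\vartheta^\pm=\frac12(I\pm JB)$ have rank $m$. Extend them by $\vartheta^\pm(W)=0$, and let $\eta$ be dual to $W$. The equations $d\bz-\ri\theta\bz=\mathrm{id}$ and $d\xi-\ri\theta\xi=-A+\ri\eta\bz$ then become \eqref{dz}, so \eqref{dpq} holds. Hence $p$ and $q$ have constant rank $m$, and their local images are Legendrian. The immersion $\Gamma$ takes values locally in $X(L^+,L^-)$, which has the same dimension as $M$.
\end{proof}

\subsection{Heisenberg Coordinates}\label{heis}
We refer to \cite{Go} for the basic facts about these coordinates. After a real linear change of variables, the Hermitian form on triples $(a,\zeta,b)\in\C\times\C^m\times\C$ is $a\bar b'+b\bar a'+\zeta\cdot\bar\zeta'$. The points of $S$ other than $\infty=[0,0,1]$ have lifts
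$$\hat p=(1,\zeta,w),\qquad w=-\tfrac12|\zeta|^2+\ri t,\qquad (\zeta,t)\in\C^m\times\R.$$
We arrange that $0$ and $\infty$ are the points $-e_n$ and $e_n$ of $\partial\B$. Then $S_\R=\Pi\cup\{\infty\}$, where $\Pi=\{\zeta\in\R^m,\ t=0\}$. Heisenberg translations, unitary rotations of $\zeta$, and the dilations $(\zeta,t)\mapsto(\lambda\zeta,\lambda^2t)$ extend to holomorphic isometries. The Cygan metric $d(p,p')=|\langle\hat p,\hat p'\rangle|^{1/2}$ is preserved by translations and rotations, and is scaled by $\lambda$ under dilation. Put $\|p\|=d(p,0)$ and $\|\infty\|=\infty$.

The Legendrian condition is $dt+\im(\bar\zeta\cdot d\zeta)=0$. So a Legendrian graph over $\R^m$ has the form
$$j_f(v)=\bigl(v+\ri\nabla f(v),\ 2f(v)-v\cdot\nabla f(v)\bigr).$$
Given a point of a Legendrian submanifold $U$, a translation and a rotation put this point at $0$ and make $U$ near it such a graph, with $f=O(|v|^3)$. We then call the coordinates \emph{adapted}, and we write
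$$U_\rho=j_f(\{|v|\le\rho\}),\qquad 0<\rho\le\rho_0.$$
Here $\rho_0\le1$ is so small that $|v|/2\le\|j_f(v)\|\le|v|$. Dilation by $1/\eps$ replaces $f$ by $\eps^{-2}f(\eps v)$, which tends to $0$ smoothly on compact sets. We denote the dilate of $U_{R\eps}$ by $U^\eps_R$. As $\eps\to0$ it converges smoothly to the disc $U^0_R\subset\Pi$ of radius $R$. The convergence is uniform when the base point ranges over a compact set and $U$ ranges over a smoothly convergent sequence.

\begin{lemma}\label{diag}
Let $L_k\to L$ be a smoothly convergent sequence of compact embedded Legendrian submanifolds. If distinct points $p_k,q_k\in L_k$ tend to a common limit, then the angles of $(L_k,L_k)$ at $(p_k,q_k)$ tend to $0$.
\end{lemma}
\begin{proof}
Use coordinates adapted at $q_k$, and dilate so that $\|p_k\|=1$. Then $L_k$ converges smoothly to $\Pi$ on compact sets, and the angles of $S_\R$ vanish.
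\end{proof}

Define $\iota:S\setminus\{0\}\to\C^m$ by $\iota=\zeta/w$ and $\iota(\infty)=0$. This is the $\zeta$-coordinate of the chart in which $0$ and $\infty$ are exchanged. Hence it is an immersion on every Legendrian submanifold. Also $|\iota(p)|\le\sqrt2/\|p\|$. For a Lagrangian subspace $\Lambda\subset\C^m$, let $x_\Lambda$ be the component of $\iota$ orthogonal to $\Lambda$.

\begin{lemma}\label{proj}
Let $L^-$ pass through $0$ with tangent plane $\Lambda\subset\C^m$. Then $(L^+,L^-)$ is regular at $(p,0)$ if and only if $x_{e^{\ri\phi}\Lambda}|_{L^+}$ is a local diffeomorphism at $p$. For the pair in the opposite order, replace $\phi$ by $-\phi$.
\end{lemma}
\begin{proof}
Take $\bq=(1,0,0)$ and $\bp=-e^{-\ri\phi}\hat p/(2w\cos\phi)$. The $\zeta$-component identifies $H$ with $\C^m$. Under this identification, $E^-=\Lambda$ and $E^+=e^{-\ri\phi}d\iota(T_pL^+)$.
\end{proof}

Let $D$ be a closed Legendrian disc, that is, a smoothly embedded Legendrian closed $m$-ball. We say that a point $p\notin D$ is \emph{clear of} $D$ if some Legendrian germ at $p$ forms a regular pair with $D$ at every point of $D$, in one fixed order.

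\begin{lemma}\label{miss}
For each closed Legendrian disc $U\subset S\setminus\{\infty\}$ there is a $c>0$ with the following property. If $D\subset U$ is a closed disc and $p\ne\infty$ is clear of $D$, then
$$d(p,D)\ge c\min\{1,d(p,\partial D)\}.$$
\end{lemma}
\begin{proof}
Otherwise there are points $p_k$ clear of discs $D_k\subset U$ such that $\delta_k=d(p_k,D_k)\to0$ and $d(p_k,\partial D_k)/\delta_k\to\infty$. Use coordinates adapted at a point of $D_k$ nearest to $p_k$, and dilate by $1/\delta_k$. Now $d(p_k,D_k)=\|p_k\|=1$ and $\partial D_k$ recedes to infinity. Hence $D_k$ contains larger and larger pieces converging to $\Pi$. A subsequence of $p_k$ therefore converges to a point $p\notin S_\R$.

Let $\tau_k$ be the translation taking $p_k$ to $0$. By Lemma \ref{proj} there are Lagrangian subspaces $\Lambda_k$ such that $x_k=x_{\Lambda_k}\circ\tau_k$ is a local diffeomorphism on $D_k$. We may assume that $\tau_k\to\tau$ and $\Lambda_k\to\Lambda$. The map $x_\Lambda\circ\tau$ does not vanish identically on $\Pi$, since otherwise $\iota\circ\tau$ would immerse the closed $m$-manifold $S_\R$ in $\Lambda\cong\R^m$. So $\max_{D_k}|x_k|$ is bounded away from $0$, while $\max_{\partial D_k}|x_k|\to0$. For large $k$, the function $|x_k|$ thus has an interior maximum. This is impossible for a local diffeomorphism.
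\end{proof}

We record two consequences.
\begin{enumerate}
\item[(C1)] Points clear of $D$ cannot accumulate at an interior point of $D$.
\item[(C2)] In adapted coordinates there is a $\kappa\in(0,1/4]$ such that, for all $\rho\le\rho_0$, every point $p$ clear of $U_\rho$ satisfies $\|p\|\ge\kappa\rho$.
\end{enumerate}

\subsection{Characteristics}\label{char}
In this subsection $M$ is a complete Hopf hypersurface with a unit normal and with $\alpha=2\sin\phi$, $|\phi|<\pi/2$. By symmetry, each statement remains true when $p$ and $q$ are interchanged.

For $b\in M$, let $L^+_b$ and $L^-_b$ be the Legendrian germs at $p(b)$ and $q(b)$ given by Proposition \ref{local}. A piecewise smooth path in $M$ is a \emph{$p$-path} if $q$ is constant on it, and a \emph{$q$-path} if $p$ is constant on it. The germ $L^-_b$ is constant along $p$-paths, and $L^+_b$ is constant along $q$-paths. The unit vector field $W$ is complete, so the $\R$-action on $\T$ lifts to $M$. It preserves both germs.

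\begin{lemma}\label{rect}
Let $\beta$ be a $p$-path and $\gamma$ a $q$-path, both starting at $a$. Suppose that $p(\beta(\sigma))\ne q(\gamma(\tau))$ for all $\sigma,\tau\in[0,1]$. Let $\Psi:[0,1]^2\to\T$ be a piecewise smooth map with $\Psi(0,0)=\Gamma(a)$, such that $\Psi(\sigma,\tau)$ lies over $\bigl(p(\beta(\sigma)),q(\gamma(\tau))\bigr)$. Then $\Psi=\Gamma\circ\widetilde\Psi$ for a unique continuous $\widetilde\Psi$ with $\widetilde\Psi(0,0)=a$. The germs at $\widetilde\Psi(\sigma,\tau)$ are $L^+_{\beta(\sigma)}$ and $L^-_{\gamma(\tau)}$.
\end{lemma}
\begin{proof}
Since $\Gamma$ is an immersion, continuous lifts on connected sets are unique and piecewise smooth. On the sides $\tau=0$ and $\sigma=0$, a lift is obtained by moving $\beta$ and $\gamma$ by the $\R$-action. Suppose that the lift exists on $[0,\sigma_0]\times[0,1]$. Its horizontal segments are $p$-paths and its vertical segments are $q$-paths, so its germs are as stated. By Proposition \ref{local}(2), the lift then extends to a neighborhood of each point $(\sigma_0,\tau)$. By compactness and uniqueness, it extends beyond $\sigma_0$.

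Now suppose that the lift exists on $[0,\sigma_0)\times[0,1]$. Its $\sigma$-derivative has the same length as that of $z\circ\Psi$, and so is bounded. Since $M$ is complete, the lift extends continuously to $\sigma=\sigma_0$.
\end{proof}

Let $D\ni q(a)$ be a connected Legendrian submanifold, possibly with boundary. We say that $D$ is \emph{attached at} $a$ if every piecewise smooth path in $D$ starting at $q(a)$ equals $q\circ\gamma$, for a $q$-path $\gamma$ from $a$ along which $L^-$ is tangent to $D$. Interchanging $p$ and $q$ defines \emph{$p$-attached}. Small discs in $L^-_a$ are attached at $a$. If a closed disc $D$ is attached at $a$, then $p(a)$ is clear of $D$. Lemma \ref{rect} gives the following rule.
\begin{enumerate}
\item[(T)] If $D$ is attached at $a$, and $\beta$ is a $p$-path from $a$ such that $p\circ\beta$ misses $D$, then $D$ is attached at every point of $\beta$.
\end{enumerate}

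By \eqref{dpq}, the vector $\bq$, taken modulo unit factors, is a map of constant rank on $M$ with kernel $E^+$. Let $N=N(a)$ be the component through $a$ of its level set. This is a closed $m$-dimensional submanifold of $M$, and $p|_N$ is a Legendrian immersion into $S\setminus\{q(a)\}$. By \eqref{pq}, $z|_N$ is the composition of $p|_N$ with a smooth map $S\setminus\{q(a)\}\to\CH^n$. Any $p$-path from $a$ can be moved into $N$ by the $\R$-action.

Let $D$ be a closed disc attached at $a$, with $q(a)\in\inte D$. Let $N_D$ be the component through $a$ of $\{b\in N:p(b)\notin D\}$, and put
$$X_D=\{(b,u)\in N_D\times\T:\ p(u)=p(b),\ q(u)\in D\}.$$
By (T), every point of $p(N_D)$ is clear of $D$, and $z:X_D\to\CH^n$ is an immersion with normal $\xi$. By (C1), $p(N_D)$ stays away from $q(a)$, and $p(\partial N_D)\subset\partial D$. Here closures and frontiers are taken in $N$.

\begin{lemma}\label{conv}
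A smooth path $[0,1)\to X_D$ whose image under $z$ has finite length converges in $\overline{N_D}\times\T$.
\end{lemma}
\begin{proof}
Write the path as $(b(\tau),u(\tau))$. Since $X_D$ is connected, we may assume that it starts at $(a,\Gamma(a))$. For $\tau_0<1$, apply Lemma \ref{rect} to $b|_{[0,\tau_0]}$ and to a $q$-path over $q\circ u|_{[0,\tau_0]}$, choosing $\Psi$ equal to $u$ on the diagonal. This shows that $u=\Gamma\circ\tilde u$ for a path $\tilde u:[0,1)\to M$.

The path $\tilde u$ has finite length, so it converges in $M$. Hence $u$ converges, and $p\circ b=p\circ\tilde u$ has finite length in $S$. As $p\circ b$ stays away from $q(a)$, the path $b$ has finite length in $N$. So it converges too.
\end{proof}

Now take coordinates adapted to $U=L^-_a$ at $q(a)$, with $\rho_0$ so small that $U_{\rho_0}$ is attached at $a$. Write $N_\rho=N_{U_\rho}$. These sets increase to $N$ as $\rho\to0$. By (C2), $\|p\|\ge\kappa\rho$ on $\overline{N_\rho}$. By Lemma \ref{proj}, the map
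$$x=\im(e^{-\ri\phi}\zeta/w)$$
composed with $p$ is a local diffeomorphism $N\to\R^m$, which we also call $x$.

\begin{lemma}\label{cpt}
For every $\rho\le\rho_0$ we have $N_\rho\ne N$. If $\phi\ne0$, then $\overline{N_\rho}$ is compact.
\end{lemma}
\begin{proof}
We assume that $\phi\ne0$ or $N_\rho=N$, and prove that $\overline{N_\rho}$ is compact. This suffices, because the existence of $x$ shows that $N$ is not compact.

Trivialize the $\R$-bundle $\T$, writing its points as $(p,q,s)$, and let $u_0=(\infty,0,0)$. Let $\mathrm{pr}:\C^n\to\R^{2n-1}$ be a real affine map which sends $z(u_0)$ to $0$ and whose differential is injective on the real hyperplane $\xi(u_0)^\perp$. Put $F=\mathrm{pr}\circ z$. By \eqref{dz}, the map $(q,s)\mapsto F(\infty,q,s)$, $q\in\Pi$, is an immersion at $(0,0)$. If $\phi\ne0$, then $F|_{X(S_\R,S_\R)}$ is a local diffeomorphism at $u_0$. So we can choose $\mu\in(0,1/2)$ such that, with $Q^\eps=U^\eps_\mu\times[-\mu,\mu]$:
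\begin{enumerate}
\item[(a)] $d\,\mathrm{pr}$ is injective on $\xi^\perp$ whenever $\|p\|\ge1/\mu$, $\|q\|\le\mu$ and $|s|\le\mu$;
\item[(b)] $F(\infty,q,s)\ne0$ for $(q,s)\in\partial Q^0$;
\item[(c)] if $\phi\neq0$, then $F(p,q,s)\ne0$ for $p\in\Pi$, $\|p\|\ge1/\mu$ and $(q,s)\in Q^0$.
\end{enumerate}
By (b), we can fix $R\ge1/(\kappa\mu)$ such that $F\ne0$ whenever $\|p\|\ge\kappa R$ and $(q,s)\in\partial Q^0$. By compactness there is a $\delta>0$ such that, for all small $\eps$,
\begin{equation}\label{bdry}
|F|>\delta\quad\text{if}\quad
\begin{cases}
\|p\|\ge\kappa R\text{ and }(q,s)\in\partial Q^\eps,\quad\text{or}\\
\phi\ne0,\ p\in\partial U^\eps_R\text{ and }(q,s)\in Q^\eps.
\end{cases}
\end{equation}

Dilate $M$ by $1/\eps$, and take $D=U^\eps_R$. Then $N_D=N_{R\eps}$, and $\|p\|\ge\kappa R$ on this set. If $N_\rho=N$, then $\partial N_D$ is empty for small $\eps$. Let $Y\subset X_D$ be the open set where $(q,s)\in\inte Q^\eps$. By (a), $F|_Y$ is a local diffeomorphism, and $|dz|\le C|dF|$ on $Y$ for some constant $C$.

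Let $B_\delta\subset\R^{2n-1}$ be the open ball of radius $\delta$ about $0$. A partial lift to $Y$ of a segment in $B_\delta$ has finite length under $z$, so it converges by Lemma \ref{conv}. By \eqref{bdry} its limit lies in $Y$. Thus all segments lift, and $F$ maps each component of $Y\cap F^{-1}(B_\delta)$ diffeomorphically onto $B_\delta$.

After the dilation, $\|p\|\ge\kappa\rho/\eps$ on $\overline{N_\rho}$. So for small $\eps$ we have $\overline{N_\rho}\subset N_D$, and $|F(p(b),0,0)|\le\delta/2$ for all $b\in\overline{N_\rho}$. The points with $b\in\overline{N_\rho}$ and $(q,s)=(0,0)$ form a closed connected subset of $Y$. It lies in one component of $Y\cap F^{-1}(\overline{B_{\delta/2}})$, and this component is compact.
\end{proof}

\begin{lemma}\label{sphere}
If $\phi\ne0$, then $L(a)=p(N)\cup\{q(a)\}$ is an embedded Legendrian sphere. It contains the germs $L^\pm_a$, and $p:N\to L(a)\setminus\{q(a)\}$ is a diffeomorphism.
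\end{lemma}
\begin{proof}
On $U$ we have $\zeta=v+O(|v|^2)$ and $w=-\frac12|v|^2+O(|v|^3)$. Hence
$$x(j_f(v))=2\sin\phi\,\frac{v}{|v|^2}+E(v),\qquad E=O(1),\quad dE=O(|v|^{-1}).$$
So $x/|x|^2$ extends to a $C^1$ function of $v$ with invertible derivative at $0$. It follows that, for $\rho$ at most some $\rho_1$, the map $x$ sends $U_\rho$ diffeomorphically onto a closed disc about $\infty$ in $\R^m\cup\{\infty\}$. The complement $G_\rho$ of this disc is bounded and star-shaped.

By Lemma \ref{cpt}, $x(N_\rho)$ is a bounded open set with frontier in $x(\partial N_\rho)\subset x(\partial U_\rho)=\partial G_\rho$. So it misses the unbounded components of $\R^m\setminus\overline{G_\rho}$, and being open it lies in $G_\rho$. Thus $x:N_\rho\to G_\rho$ is a proper local diffeomorphism, hence a diffeomorphism. Letting $\rho\to0$, we see that $x:N\to\R^m$ is a diffeomorphism. In particular $p|_N$ is injective.

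If $y\in\partial U_\rho$ with $\rho\le\rho_1$, then $x(y)=x(b)$ for some $b\in\partial N_\rho$. Since $p(b)\in\partial U_\rho$, we get $p(b)=y$. Therefore
$$p(N)=p(\overline{N_{\rho_1}})\cup(U_{\rho_1}\setminus\{0\}),$$
and the first set on the right is compact and misses $0$. So $L(a)$ is a compact smooth submanifold which agrees with $U$ near $0$. The map $x$ is a $C^1$ diffeomorphism from $L(a)$ onto $\R^m\cup\{\infty\}$.
\end{proof}

\subsection{Nonexistence for $\alpha=0$}\label{zero}
Suppose that there is a complete Hopf hypersurface with $\phi=0$. Let $M$ be the manifold of all its unit normals, which may have two components. Reversing the normal is an involution of $M$ which interchanges $p$ and $q$. The fibers of $\T$ now project to geodesics, and regularity does not depend on the order of the pair.

\begin{lemma}\label{overlap}
There is an open Legendrian disc $V$ with the following property. For each closed disc $D\subset V$ and each $y\in V\setminus D$, there is an $a\in M$ such that $p(a)=y$, the germ $L^+_a$ is tangent to $V$, $q(a)\in\inte D$, and $D$ is attached at $a$. In particular, $(V,V)$ is regular at every pair of distinct points.
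\end{lemma}
\begin{proof}
Use the notation of Lemma \ref{cpt} at any point of $M$. In this proof, distances are Euclidean in the coordinates $(\zeta,t)$. Take $\rho$ so small that, for $|v_1|\le\rho$, the distance from $j_f(v_1)$ increases strictly along the $j_f$-image of each segment in $\{|v|\le\rho\}$ issuing from $v_1$.

Since $N_\rho\ne N$, there is a path in $N$ from the base point to a point $b_1$, whose $p$-image meets $U_\rho$ only at its end point $p_1=j_f(v_1)$. By (C1), $|v_1|=\rho$. By (T), $\inte U_\rho$ is attached at $b_1$. Let $D^+_r$ be the closed disc of points of $L^+_{b_1}$ within distance $r$ of $p_1$. Fix $r_0<\rho/2$ so small that these discs are defined and $p$-attached at $b_1$ for $r\le r_0$. Let $C$ be the set of points $j_f(v)$, at distance less than $r_0$ from $p_1$, such that $v$ lies on an open segment from $v_1$ to some $v'$ with $|v'|<\rho/2$. This is a connected open subset of $\inte U_\rho$.

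We claim that $C\subset D^+_{r_0}$. Suppose that $y\in C\setminus D^+_{r_0}$. Follow the $j_f$-image of the broken line from $0$ to $v'$ to $v_1$, which passes through $y$. Let $y'$ be the first point after $y$ that lies in $D^+_{r_0}$. Choose $r$ with $|y'-p_1|<r<|y-p_1|$. Before reaching $y'$, the path lies in $\inte U_\rho$ and misses $D^+_r$. It is therefore the image of a $q$-path from $b_1$, and by (T) its points are clear of $D^+_r$. They accumulate at the interior point $y'$ of $D^+_r$, contradicting (C1). This proves the claim.

Let $V$ be an open disc in $C$, and let $D$ and $y$ be given. Suppose first that $m\ge2$, or that $m=1$ and $y$ lies between $p_1$ and $D$. Join $p_1$ to $y$ by an embedded smooth arc in $\{p_1\}\cup(C\setminus D)$. This arc is the image of a $p$-path from $b_1$, and it does not separate $0$ from $D$ in $\inte U_\rho$. By (T), the component of its complement containing $0$ and $D$ is attached at the end of the $p$-path. A $q$-path from there leads to the required point $a$.

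In the remaining case $m=1$, and $D$ lies between $p_1$ and $y$. The interval $I$ from $p_1$ to the far end of $D$ is $p$-attached at $b_1$. The interval from $0$ to $y$ misses $I$, and is the image of a $q$-path from $b_1$. So $I$ is $p$-attached at the end of that path. Follow a $p$-path into $\inte D$ and reverse the normal to obtain $a$.
\end{proof}

Take coordinates adapted to $V$ at one of its points, with $\kappa$ as in (C2). Dilate $M$ and $V$ by $1/\eps$. In the ball model, put
$$P=\B\cap\ri\R^n=\{\re z=0\},\qquad \ell=\im z_1 .$$
We shall find a point of the slice $\{z\in P\}$ at which $\ell$ exceeds its own maximum.

We use two elementary facts. Geodesics whose two end points tend to one point of $S_\R$ converge to that point, and so eventually miss $P$. A geodesic with both end points in $S_\R$ is a chord of $\B\cap\R^n$. It meets $P$ only if $q=-p$, and there $z=0$ and $\xi=\ri p$.

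\medskip
\emph{Step 1: the choice of $R$.}
Let $u_0\in\T$ be given by $z=0$, $p=e_n$, $q=-e_n$. Choose a relatively compact neighborhood $\mathcal O$ of $u_0$ with the following properties at its points with $z\in P$: we have $\|q\|<1/4$, the hyperplane $\xi^\perp$ is transverse to $P$, and $d\ell$ has Euclidean norm at least $1/2$ on $\xi^\perp\cap TP$. This is possible because $\xi(u_0)=\ri e_n$ and $n\ge2$.

By the two facts above, if $z\in P$, $p\to e_n$ and $q$ approaches $S_\R$, then $u\to u_0$. So we can fix $R\ge1$ such that, for all small $\eps$,
\begin{equation}\label{cap}
z\in P,\quad \|p\|\ge\kappa R,\quad q\in V^\eps_{2R}\qquad\Longrightarrow\qquad u\in\mathcal O.
\end{equation}

\emph{Step 2: an extremum on the boundary.}
Let
$$K^\eps=\{u\in\T:\ p,q\in V^\eps_{2R},\ z\in P\}.$$
The set $K^0$ consists of vectors with $z=0$ and $q=-p$, and it contains those with $p=\pm e_1$ in its interior. By the same two facts, $K^\eps$ is compact for small $\eps$, and it lies in any given neighborhood of $K^0$.

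Near $K^0$, the map $\re z:X(S_\R,S_\R)\to\R^n$ is a local diffeomorphism on each set where $p$ is fixed. Apply the implicit function theorem. Near $K^0$, the equation $\re z=0$ defines an $m$-manifold $\Sigma^\eps\supset K^\eps$ of vectors with both end points in the dilate of $V$. It is parametrized by the graph coordinate of $p$, and it converges smoothly to $\Sigma^0$. By Lemma \ref{overlap}, $z$ immerses $\Sigma^\eps$ in $P\subset\ri\R^n$ with tangent planes $\xi^\perp\cap TP$.

Let $\nu$ be the Euclidean unit normal of these planes in $\ri\R^n$, on the side of $\xi$. It is a smooth function of $u$, and $\nu=\ri p$ on $\Sigma^0$. Hence $\nu$ is injective on $K^\eps$ for small $\eps$. Fix such an $\eps$.

Call a point of $K^\eps$ interior if $p,q\in\inte V^\eps_{2R}$. At an interior critical point of $\ell$ we have $\nu=\pm\ri e_1$, so there are at most two such points. The involution $\xi\mapsto-\xi$ preserves $K^\eps$, fixes $z$ and reverses $\nu$. Thus $\ell$ has at most one interior critical value. It is not constant, because $K^\eps$ has infinitely many interior points. So either its maximum or its minimum is attained at a point $u_*$ which is not interior. Changing the sign of $\ell$ and applying the involution if necessary, we may assume that
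$$\ell(u_*)=\max_{K^\eps}\ell,\qquad p(u_*)\in\partial V^\eps_{2R}.$$

\emph{Step 3: the contradiction.}
Let $D=V^\eps_R$. By \eqref{cap}, $q(u_*)\in\inte D$. By Lemma \ref{overlap}, $D$ is attached at a point $a$ with $p(a)=p(u_*)$ and $q(a)\in\inte D$. Let $\Sigma$ be the subset of $X_D$ where $z\in P$. It contains $(a,u_*)$. By (C2) and \eqref{cap}, all its points have $u\in\mathcal O$. Hence $\Sigma$ is a manifold without boundary, immersed in $P$, on which $|\nabla\ell|\ge1/2$ in the Euclidean metric.

Follow the maximal gradient line of $\ell$ in $\Sigma$ from $(a,u_*)$. Since $|\ell|<1$, it has finite Euclidean length. It also has finite hyperbolic length, because $\mathcal O$ is relatively compact. By Lemma \ref{conv} it converges to a point $(b,u)$. We cannot have $b\in N_D$, for then the line could be continued. So $p(u)\in\partial D$, $q(u)\in D$ and $z(u)\in P$. Thus $u\in K^\eps$ and $\ell(u)>\ell(u_*)$, a contradiction. Hence no complete Hopf hypersurface has $\alpha=0$.

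\subsection{Proof of Main Result: Assertion 1}
By \S\ref{zero} we may assume that $\phi>0$. We first show that the sphere $L(a)$ of Lemma \ref{sphere} does not depend on $a$. It is constant along $p$-paths. By Proposition \ref{local}(2), it suffices to treat a short $q$-path $a_\tau$, $0\le\tau\le1$, for which $q_\tau=q(a_\tau)$ is an embedded smooth arc in $L(a_0)$. Write $L_\tau=L(a_\tau)$, and let $I_{\sigma\tau}$ be the closed subarc from $q_\sigma$ to $q_\tau$.

Suppose that $\sigma\le\tau$ and $I_{\sigma\tau}\subset L_\sigma$. Then $L_\sigma\setminus I_{\sigma\tau}$ is connected and contains $p(a_0)$. Paths in it starting at $p(a_0)$ are images of $p$-paths from $a_\sigma$. Lemma \ref{rect} therefore gives
\begin{equation}\label{carry}
L_\sigma\setminus I_{\sigma\tau}\subset L_\tau .
\end{equation}
Taking $\sigma=0$, and recalling that $q_\tau\in L_\tau$, we find that $I_{\tau1}\subset L_\tau$. Applying \eqref{carry} again gives $L_\tau\setminus I_{\tau1}\subset L_1$, and taking closures gives $q_\tau\in L_1$. So $L_1$ contains both $L_0\setminus I_{01}$ and $I_{01}$. Both $L_0$ and $L_1$ are closed connected $m$-manifolds, so they are equal.

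Call the common sphere $L$. Then $\Gamma:M\to X(L,L)$ is a local diffeomorphism. From any point of $M$ we can move $p$ to any point of $L$ other than $q$, keeping $q$ fixed. By Lemma \ref{sphere} with $p$ and $q$ interchanged, we can move $q$ in the same way, since the sphere it provides lies in $L$ and hence equals $L$. So $\Gamma$ is onto, and every pair of distinct points of $L$ is regular. For the metric induced by $z$, the map $\Gamma$ is a local isometry from a complete manifold. Hence it is a covering.

No angle of $(L,L)$ equals $\phi$. Interchanging the two points shows that none equals $-\phi$. The space $L\times L\setminus\Delta$ is connected, also when $m=1$. By Lemma \ref{diag}, the angles tend to $0$ near $\Delta$. By continuity they all lie in $(-\phi,\phi)$, and by compactness $\Theta(L)<\phi$. Assertion 2, proved next, shows that $z$ embeds $X(L,L)$ and that $L$ is the ideal boundary of the image. This gives the uniqueness of $L$ and completes the proof.

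\subsection{Proof of Main Result: Assertion 2}
\begin{lemma}\label{graph}
Let $L$ be an embedded Legendrian sphere with $\Theta(L)<\pi/2$.
\begin{enumerate}
\item If $\infty\in L$, then after a rotation $L\setminus\{\infty\}=j_f(\R^m)$, where $\|D^2f\|\le\tan\Theta(L)$.
\item No three points of $L$ lie on a complex line.
\item Let $L_k\ni\infty$ be spheres congruent to $L$, and let distinct points $p_k,q_k\in L_k$ tend to a common limit $y\ne\infty$. Then the discs cut from $\overline\B$ by the complex lines through $p_k$ and $q_k$ converge to $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\bq=(0,0,-1)$ and $\bp=\hat p$, and identify $H$ with $\C^m$ by the $\zeta$-component. Then $\Lambda^+=d\zeta(T_pL)$, and $\Lambda^-$ does not depend on $p$. Rotate so that $\Lambda^-=\R^m$. Now $\Lambda^+$ is the graph of a symmetric matrix with eigenvalues $\tan\omega_j$. Hence $\re\zeta$ is a local diffeomorphism on $L\setminus\{\infty\}$, with $|d\zeta|\le\sec\Theta\,|d\re\zeta|$. By the Legendrian condition, $|dt|\le|\zeta||d\zeta|$. Since $L$ is closed, all segments in $\R^m$ lift, which proves (1). Complex lines through $\infty$ have constant $\zeta$, so (2) follows.

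For (3), translate $q_k$ to $0$, and let $p_k=[1,\zeta,w]$. Integration along the lift of a segment gives $|t|\le\frac12\sec^2\Theta\,|\zeta|^2$. The disc consists of the points $[1,\lambda\zeta,\lambda w]$ with $|\lambda|^2|\zeta|^2+2\re(\lambda w)\le0$. For these points, $|\lambda|\le2|w|/|\zeta|^2\le1+\sec^2\Theta$.
\end{proof}

Assume that $\Theta(L)<\phi$. By Proposition \ref{local}, $z$ immerses $X(L,L)$ as a Hopf hypersurface, and the principal curvatures \eqref{pc} are positive. Moreover
$$X(L,L)\cong(S^m\times S^m\setminus\Delta)\times\R\cong TS^m\times\R\cong S^m\times\R^n.$$
To prove embeddedness, we consider all the parallel hypersurfaces at once.

Let $\Omega$ be the manifold of pairs $(\bp,\bq)$ of null vectors over distinct points of $L$, modulo a common complex factor. Define
$$\psi=-\arg(-\langle\bp,\bq\rangle),\qquad \Phi=[\bp+\bq]\in\CP^n,\qquad \Omega_\phi=\{\phi\le\psi\le\pi/2\}.$$
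On the level set $\psi=\phi$, the map $\Phi$ is $z:X(L,L)\to\CH^n$. Rescaling $\bp$ moves $\Phi$ in both real directions along the complex line through $p$ and $q$. Modulo that line, moving $p$ and $q$ contributes $e^{-\ri\psi}\Lambda^++\Lambda^-$. So $\Phi$ is a local diffeomorphism near $\Omega_\phi$.

By Lemma \ref{graph}(2), $\Phi$ maps $\Omega_\phi$ into $\overline\B\setminus L$, and the preimage of $S$ is the level set $\psi=\pi/2$. This map is proper. Indeed, along a subsequence of a divergent sequence, either $p$ and $q$ tend to a common point, or the ratio of the Euclidean norms of $\bp$ and $\bq$ tends to $0$ or $\infty$. In both cases $\Phi$ approaches $L$; in the first case we use Lemma \ref{graph}(3). It follows that $M_\alpha(L)$ is properly immersed, hence complete, and that its ideal boundary is $L$.

\medskip
\emph{Injectivity at infinity.}
The proper local diffeomorphism $\Phi:\{\psi=\pi/2\}\to S\setminus L$ is a covering of a connected manifold. We show that it has one sheet. Choose coordinates adapted at $0\in L$, with $\infty\in L$ as well. Replace $L$ by its dilate $L^\eps$, which does not change the number of sheets, and count the preimages of $y=\ri e_1$.

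As $\eps\to0$, all limit points of $L^\eps$ lie in $S_\R$. The two end points of a preimage of $y$ cannot tend to a common limit. This follows from Lemma \ref{graph}(3), applied with $0$ and $\infty$ exchanged if that limit is $\infty$. So every limiting complex line contains $y$ and two points of $S_\R$. It then contains $\bar y$, so it is the line $\C e_1$, and the two points are $\pm e_1$. Their order and the ratio of their lifts are determined by $\Phi=y$ and $\psi=\pi/2$.

Thus all preimages of $y$ converge to a single point of the manifold $\Omega$ belonging to $S_\R$. Near that point, the maps $\Phi$ converge smoothly to a local diffeomorphism. They are therefore injective on a fixed neighborhood of it, and $y$ has just one preimage for small $\eps$.

\medskip
\emph{Injectivity in the ball.}
On $\{\Theta(L)<\psi<\pi/2\}$, use the metric pulled back by $\Phi$, and define $h$ by $\tanh2h=\sin\psi$. The normal geodesic $\bz\cosh\tau-\xi\sinh\tau$ stays in the complex line through $p$ and $q$. By \eqref{pq}, it increases $\psi$ at the rate $2\cos\psi$. Hence $\nabla h=-\xi$. The level sets of $h$ have positive principal curvatures by \eqref{pc}, so $h$ is convex along geodesics.

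Suppose that two points of $\Omega_\phi$ have the same image in $\B$. The unit vectors at the image point on which both local values of $dh$ are nonnegative form a set of dimension at least $2n-2>\dim L$. So one of them generates a geodesic ray ending outside $L$. Lift this ray from each of the two points. Along both lifts $h$ is nondecreasing, so they remain in $\Omega_\phi$. By properness they exist for all time, and they converge to the unique preimage of the end point of the ray. Since $\Phi$ is injective near that preimage, the lifts eventually agree. By uniqueness of lifts they agree from the start. Thus $\Phi$ is injective on $\Omega_\phi$, and $M_\alpha(L)$ is embedded.

Finally, the open set $\Phi(\{\phi<\psi<\pi/2\})$ has frontier $M_\alpha(L)$ in $\CH^n$. The convex function $h$ is constant on this frontier and larger on the open set. So no geodesic segment with both ends in the complement can enter the open set, and the complement is convex. This proves Theorem \ref{main}. \qed

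\begin{proof}[Proof of Proposition \ref{examples}]
If $\Theta(L)=0$, then $D^2f=0$ in Lemma \ref{graph}(1), so $L$ is congruent to $S_\R$. Conversely, $\Theta(S_\R)=0$. For $S_\R$, take $\bp=e^{-\ri\phi/2}\bp_0$ and $\bq=e^{\ri\phi/2}\bq_0$ with $\bp_0,\bq_0$ real. Then
$$\bz=\cos\tfrac\phi2\,(\bp_0+\bq_0)-\ri\sin\tfrac\phi2\,(\bp_0-\bq_0),$$
which parametrizes the tube of radius $\operatorname{artanh}(\tan\frac\phi2)$ over $\RH^n$.

If $L_k\to S_\R$ smoothly, then $\Theta(L_k)\to0$. This follows from continuity away from the diagonal and from Lemma \ref{diag} near it. In particular, the sphere $j_f(\R^m)\cup\{\infty\}$ satisfies $\Theta<\phi$ for every sufficiently $C^\infty$-small function $f$ supported in the unit ball. Congruent hypersurfaces have congruent ideal boundaries, and the isometry group is finite-dimensional.
\end{proof}

\subsection{Borderline Case}
\begin{proof}[Proof of Proposition \ref{border}]
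Let $K\subset S\subset\C^n$ be the given submanifold. For a constant $\lambda>0$, put $\bp=\lambda(1,y)$, $y\in K$. We take the envelope of the horospheres $|\langle\bz,\bp\rangle|=1$. Let $Y$ be the set of pairs $(y,z)$ such that the function $F_z=|\langle\bz,\bp\rangle|^2$ on $K$ has a critical point at $y$ with value $1$. If we normalize $\langle\bz,\bp\rangle=-1$, these conditions say that
$$\bz=\bigl(z_0,\,(z_0-\lambda^{-1})y+\zeta\bigr),\qquad 2\lambda\re z_0=1+\lambda^2(1+|\zeta|^2),$$
where $\zeta\in\C^n$ is real-orthogonal to $\C y\oplus T_yK$. So $Y$ is a vector bundle over $K$ of total dimension $2n-1$, with fiber coordinates $(\zeta,\im z_0)$. The map $z:Y\to\CH^n$ is proper, it embeds each fiber, and its ideal boundary is $K$.

Along a unit speed geodesic of $K$ we have $y''=-y+\nu$, where $\nu\perp\C y$ because $K$ is isotropic, and $|\nu|\le C$ for a constant $C$. At a point of $Y$,
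$$\tfrac12F_z''\ge-\re\langle\bz,\bp''\rangle\ge\lambda\re z_0-1-C\lambda|\zeta|\ge\tfrac12(\lambda^2-1-C^2).$$
Choose $\lambda^2>1+C^2$, so that the critical points are nondegenerate. Differentiating the critical point equation shows that a vector in the kernel of $dz$ has $dy=0$, and hence vanishes. So $z$ is a proper immersion.

The unit vector $\xi=\bp-\bz$ is normal, because $\re\langle d\bz,\xi\rangle=-\re\langle\bz,d\bp\rangle=0$. Varying $\im z_0$ alone at a suitable rate gives $d\bp=0$ and $d\bz=-\ri\bp=W-\ri\bz$. Then $d\xi+\ri\xi=-2W+\ri\bz$, which means that $AW=2W$.
\end{proof}

\section{Afterword}
For $\phi>0$, the local theory of \cite{IR,Iv} leaves two functions of $n-1$ variables free. Theorem \ref{main} shows that completeness leaves one, subject to the open condition $\Theta(L)<\phi$. By Lemma \ref{graph}, this condition says that $L$ projects to an entire Lagrangian graph with Lipschitz constant at most $\tan\Theta(L)<\tan\phi$, whichever of its points is placed at infinity.

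The proof of Assertion 2 also shows that, whenever $\Theta(L)<\pi/2$, the arcs of chains joining points of $L$ foliate $S\setminus L$. For $L=S_\R\subset S^3$ this foliation is classical. Its deformations are studied by Falbel, Guilloux and Will \cite{FGW}, whose notion of slimness is another measure of how far a curve is from an $\R$-circle.

We have not classified the complete Hopf hypersurfaces with $|\alpha|=2$. Proposition \ref{border} shows that such a classification must allow ideal boundaries of every dimension up to $n-1$, and of many topological types.

\end{document}
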